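# Normal Hopf subalgebras are kernels of central characters: a proof by cyclicity of the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burciu proved that every normal Hopf subalgebra of a semisimple Hopf algebra $H$ is the kernel of a character that is central in $H^*$. We prove this with three one-line computations. The main step is a single application of $\operatorname{Tr}(AB)=\operatorname{Tr}(BA)$. One further computation gives the converse.

## 1. The theorem

Let $H$ be a finite-dimensional semisimple Hopf algebra over an algebraically closed field $k$ of characteristic zero. We write $\Delta(h)=h_1\otimes h_2$, omitting the summation sign. In $H^*$ we have
$$(fg)(h)=f(h_1)g(h_2),\qquad f_1(a)f_2(b)=f(ab),\qquad S(f)=f\circ S .$$
A Hopf subalgebra $K$ is *normal* if $h_1xS(h_2)$ and $S(h_1)xh_2$ lie in $K$ for all $h\in H$ and $x\in K$. Put $K^+=K\cap\ker\varepsilon$.

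Besides Wedderburn's theorem, we use one published result. It is the standing background of the subject, and [B1] assumes it as well.

> **Larson–Radford theorem** [LR1, LR2]. If $A$ is a finite-dimensional semisimple Hopf algebra over a field of characteristic zero, then $A^*$ is semisimple and $S^2=\mathrm{id}$.

Thus $H^*$ is a product of matrix algebras. Dually,
$$H=\bigoplus_{d\in\operatorname{Irr}(H^*)}C_d$$
is the direct sum of its simple subcoalgebras. The irreducible character $d\in H^{**}=H$ lies in $C_d$, and $\varepsilon(d)\neq0$ is its degree. Following [B1], the *kernel* of a character $\chi$ of $H$ is
$$H_\chi=\bigoplus_{d\,:\ \chi(d)=\varepsilon(d)\chi(1)}C_d .$$

**Theorem.** *Let $K$ be a normal Hopf subalgebra of $H$, and let $\chi$ be the character of the left $H$-module $H/HK^+$. Then $\chi$ is central in $H^*$ and $H_\chi=K$. More precisely, $\chi=\chi(1)\varepsilon$ on $K$, and $\chi=0$ on every simple subcoalgebra not contained in $K$.*

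The first assertion is the main theorem of [B1] (Theorem 2.3 of the arXiv version), with the same character. The precise form is also due to Burciu [B2, §4].

## 2. Earlier proofs, and what is new

**The original proof** [B1] forms the quotient Hopf algebra $L=H/HK^+$ and shows that $L^*$ is normal in $H^*$. It identifies the regular character of $L$ with an integral of $L^*$, which is central by Masuoka's normality criterion. It then finds the kernel by a dimension count. The count uses three further results:

- the expansion of the integral of $H$ in irreducible characters of $H^*$;
- the value $1/\dim L$ of the pairing between the idempotent integrals of $L$ and $L^*$;
- the equality $\dim H=\dim K\cdot\dim L$, a consequence of the Nichols–Zoeller freeness theorem.

**The shortest route I know in the literature** is [B2, §4]. It computes the Fourier transform of the integral of $K$ in two ways. The first expands the integral in the block idempotents of $H$, and then uses a restriction formula and Frobenius reciprocity. The second expands it in the irreducible characters of $K^*$. Both rest on formulas for the Fourier transforms of the individual terms, which are forms of the orthogonality relations.

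**Versions for coideal subalgebras** are also known. Burciu [B3, §2] shows that a normal left coideal subalgebra $N$ is the "left kernel" of $H/HN^+$, using faithful flatness and Takeuchi's theorem on coinvariants. That statement does not address centrality. Cohen and Westreich [CW, Lemma 1.1 and §2] recover $N$ as the image of $h\mapsto h_1\chi(h_2)$, where $\chi$ is the induced trivial character. They use integrals of dual pairs of coideal subalgebras and Fourier inversion.

**What is new here is the proof.** It shows directly that $\chi$ vanishes off $K$, by moving one operator around a trace. It uses no quotient Hopf algebra, freeness theorem, Fourier transform, orthogonality relation, Frobenius reciprocity or dimension count. It does not use the integrals of $H$ or $H^*$, or any lemma of [B1]. In particular, it does not need the finiteness of the exponent of $H$, on which the theory of kernels in [B1] is built.

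The elementary ingredients have precedents, and all are proved below. Step 1 is the easy half of Masuoka's criterion, quoted in [B1, §2]. Identity (2) is the familiar fact that a Hopf action becomes inner in the smash product. The idea of combining it with a trace when $S^2=\mathrm{id}$ is one I recall from Linchenko's work on radicals of module algebras [L]. The resulting invariance of the trace form takes the place of the theory of integrals in the earlier proofs.

## 3. Proof of the theorem

For $a\in H$ and $f\in H^*$, define linear operators on $H$ by
$$L_a(y)=ay,\qquad T_f(y)=y_1f(y_2).$$

**Step 1: the values of $\chi$ on $K$.** The algebra $K^*$ is a quotient of $H^*$, so it is semisimple. Hence $K$ is semisimple, by Larson–Radford. Let $e\in K$ be the block idempotent of its one-dimensional representation $\varepsilon$. Thus $\varepsilon(e)=1$ and $xe=ex=\varepsilon(x)e$ for $x\in K$. For $h\in H$,
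$$eh=e\,\big(h_1eS(h_2)\big)\,h_3=ehe=h_1\,\big(S(h_2)eh_3\big)\,e=he. \tag{1}$$
The outer equalities hold because the bracketed factors lie in $K$, so next to $e$ they may be replaced by their counits. The inner equalities are the antipode axiom.

So $e$ is central in $H$. Since $K^+=K(1-e)$, we get $H/HK^+\cong He=eH$, and therefore
$$\chi(h)=\operatorname{Tr}(L_hL_e).$$
Each $x\in K$ acts on $eH$ as the scalar $\varepsilon(x)$. Hence $\chi=\chi(1)\varepsilon$ on $K$, where $\chi(1)=\dim eH\ne0$.

**Step 2: $\chi$ vanishes off $K$.** For all $a\in H$ and $f\in H^*$,
$$T_{f_1}\,L_a\,T_{S(f_2)}=L_{T_f(a)}, \tag{2}$$
because the left side sends $y$ to $a_1y_1\,f\big(a_2y_2S(y_3)\big)=a_1f(a_2)\,y$.

Let $C$ be a simple subcoalgebra not contained in $K$, and let $c\in C$. Since $C\cap K=0$, we can choose $f\in H^*$ equal to $\varepsilon$ on $C$ and to $0$ on $K$. Then
$$T_f(c)=c,\qquad T_{S(f)}(e)=e_1f(S(e_2))=0.$$
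By (2) and cyclicity of the trace,
$$\chi(c)=\operatorname{Tr}\big(T_{f_1}L_cT_{S(f_2)}\,L_e\big)
=\operatorname{Tr}\big(L_c\,T_{S(f_2)}L_eT_{f_1}\big)
=\operatorname{Tr}\big(L_c\,L_{T_{S(f)}(e)}\big)=0. \tag{3}$$
The third equality is (2) applied to $e$ and $S(f)$, using $\Delta(S(f))=S(f_2)\otimes S(f_1)$ and $S^2=\mathrm{id}$.

**Conclusion.** On each $C_d$ we have $\chi=\alpha_d\,\varepsilon$, where $\alpha_d=\chi(1)$ if $C_d\subseteq K$ and $\alpha_d=0$ otherwise. For any $g\in H^*$, both $\chi g$ and $g\chi$ therefore equal $\alpha_d\,g$ on $C_d$. So $\chi$ is central.

Also, $\chi(d)=\varepsilon(d)\chi(1)$ holds exactly when $C_d\subseteq K$. Since $K^*$ is semisimple, $K$ is the sum of its simple subcoalgebras. Hence $H_\chi=K$. ∎

**Remark.** In [B1] the kernel is also described by the condition that $d$ act on the module as the scalar $\varepsilon(d)$. The proof covers this description too, without assuming that the two agree. If $C_d\subseteq K$, then $d$ acts as $\varepsilon(d)$ by Step 1. Otherwise $d$ has trace zero by Step 2, so it does not.

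## 4. The converse

Burciu [B1, §3] also proves the converse, using the Fourier transform, Zhu's description of central characters and Masuoka's criterion. The operators $T_f$ give it directly. Identity (4) below is known; it appears, for another purpose, in [B2, §4].

**Corollary.** *A Hopf subalgebra $K$ of $H$ is normal if and only if $K=H_\psi$ for some character $\psi$ that is central in $H^*$.*

*Proof.* One direction is the Theorem. Suppose that $K=H_\psi$ with $\psi$ central. Then $\psi$ is a scalar in each matrix block $C_d^*$ of $H^*$. In other words, $\psi=\beta_d\,\varepsilon$ on $C_d$, where $\beta_d=\psi(d)/\varepsilon(d)$. So $T_\psi$ acts on $C_d$ as $\beta_d$, and $K$ is the eigenspace of $T_\psi$ for the eigenvalue $\psi(1)$.

We have $\psi(ab)=\psi(ba)$, and $S(h_2)h_1=S\big(S(h_1)h_2\big)=\varepsilon(h)1$. Hence
$$T_\psi\big(h_1xS(h_2)\big)=h_1x_1S(h_4)\,\psi\big(x_2S(h_3)h_2\big)=h_1\,T_\psi(x)\,S(h_2). \tag{4}$$
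So the eigenspace $K$ is stable under $x\mapsto h_1xS(h_2)$. The other normality condition follows from $S(K)\subseteq K$ and the identity $S(h_1)xh_2=S\big(u_1S(x)S(u_2)\big)$, where $u=S(h)$. ∎
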